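# The First-Order Complete Fragments of a Temporal Logic for Structured Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal logics for procedural programs need modalities that follow the context-free structure of an execution, and first-order (FO) completeness is the usual test of whether they have enough. Chiari, Mandrioli and Pradella proved that POTL, a logic on operator precedence words, is FO-complete. We strengthen their theorem to an exact characterization: for every precedence matrix, on finite and on infinite words, we determine which sets of until and since operators of POTL are FO-complete. In particular, all hierarchical operators can be dropped. We also prove two lower bounds that hold already for sentences. CaRet is not FO-complete on nested words, as conjectured by Alur et al. The future fragment of POTL does not contain LTL, which answers a question of Pontiggia, Bartocci and Chiari.

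## 1. Introduction

Kamp's theorem [Kam68] says that one until and one since operator give Linear Temporal Logic (LTL) the power of First-Order Logic (FOL) on words. Executions of procedural programs carry a nesting structure besides their linear order. They admit many kinds of paths, hence many until and since operators, and it is less clear which ones a logic needs.

On nested words, CaRet [AEM04] uses linear, abstract and call paths. Alur et al. [AAB+08] conjectured that it is not FO-complete, and reached completeness with the summary paths of NWTL. The conjecture is reported as open in [CMP22].

Operator Precedence Languages (OPLs) [Flo63] allow one-to-many and many-to-one nesting, as required to model exceptions. Their logic POTL has four *summary* operators $\mathcal U^t_\chi,\mathcal S^t_\chi$ and four *hierarchical* operators $\mathcal U^t_H,\mathcal S^t_H$, with $t\in\{d,u\}$, as well as next and back operators. Building on Conditional XPath [Mar05], Chiari, Mandrioli and Pradella [CMP22] proved that POTL is FO-complete, and that $\mathcal U^d_\chi,\mathcal S^d_\chi,\mathcal U^u_H,\mathcal S^u_H$ suffice as binary operators. To our knowledge this remains the strongest completeness result for the logic (see [Pra26] for a recent account). Later verification procedures work with future fragments [CGGP24, PBC26], and [PBC26] leaves open whether its fragment contains CaRet, or even LTL.

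In this paper we find all complete sets of binary operators, for each precedence matrix $M$ separately. The answer depends only on which of five parameters are unbounded over the words compatible with $M$. Theorems 4.5 and 5.1 state that **a set $O$ of binary operators, together with the non-hierarchical next and back operators, is FO-complete if and only if it meets the requirements of Table 1.**

| If this parameter is unbounded | on | $O$ must intersect both | and |
|---|---|---|---|
| block length | finite or $\omega$-words | $\{\mathcal U^d_\chi,\mathcal U^u_\chi\}$ | $\{\mathcal S^d_\chi,\mathcal S^u_\chi\}$ |
| fan-out | finite or $\omega$-words | $\{\mathcal U^u_\chi,\mathcal U^u_H\}$ | $\{\mathcal S^u_\chi,\mathcal S^u_H\}$ |
| fan-in | finite words | $\{\mathcal U^d_\chi,\mathcal U^d_H\}$ | $\{\mathcal S^d_\chi,\mathcal S^d_H\}$ |
| nesting depth | finite words | $\{\mathcal U^d_\chi,\mathcal S^u_\chi\}$ | $\{\mathcal S^d_\chi,\mathcal U^u_\chi\}$ |
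| stack height | $\omega$-words | $\{\mathcal U^d_\chi\}$ | $\{\mathcal S^d_\chi\}$ |

*Table 1. The requirements for FO-completeness. The parameters are those of Definition 2.4.*

Thus the summary operators alone are complete for every matrix. The hierarchical operators, which were introduced to handle one-to-many and many-to-one nesting, add no expressive power. Our sufficiency proof is a reduction to the theorem of [CMP22], and the lower bounds are proved directly.

Two further results concern sentences. POTL without $\mathcal U^d_\chi$ and $\mathcal S^u_\chi$ stays incomplete when all LTL operators are added, and the same argument proves the conjecture on CaRet (Theorem 3.9). Moreover, no future POTL formula defines the LTL property $\neg q\,\mathcal U\,p$ (Theorem 3.7).

Section 2 recalls OPLs. Section 3 presents POTL, proves equivalences between its operators, and compares its fragments with LTL and CaRet. Sections 4 and 5 prove the characterization on finite and on $\omega$-words. Section 6 shows that it is effective, and Section 7 concludes.

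## 2. Operator Precedence Languages

Let $\Sigma$ be a finite set of *structural labels*, and let $\#\notin\Sigma$ be a delimiter.

**Definition 2.1.** An *operator precedence matrix* (OPM) $M$ assigns to each pair over $\Sigma\cup\{\#\}$ at most one of the relations $\lessdot,\doteq,\gtrdot$. We always have $\#\doteq\#$, and $\#\lessdot a$ and $a\gtrdot\#$ for $a\in\Sigma$. A *chain* with *contexts* $c_0,c_{\ell+1}$ is a string $c_0s_0c_1\cdots c_\ell s_\ell c_{\ell+1}$, with $\ell\ge1$ and $c_0\lessdot c_1\doteq\dots\doteq c_\ell\gtrdot c_{\ell+1}$, in which each $s_i$ is empty or $c_is_ic_{i+1}$ is a chain.

A finite word has positions $0,\dots,n+1$, with $\#$ at both ends. An $\omega$-word has positions $\mathbb N$, with $\#$ at $0$. Every other position carries one structural label and a set of *ordinary* propositions $p,q,\dots$. Precedence between positions means precedence between their structural labels. We write $\chi(i,j)$ if the factor from $i$ to $j$ is a chain. An *arc* is a pair $(i,j)$ with $j=i+1$ or $\chi(i,j)$.

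Arcs are computed by the standard parser [LMPP15, CMP22]. Its stack initially holds position $0$. Let $i$ be the top and $j$ the next unread position.

- If $i\lessdot j$, the parser reads $j$ and pushes it.
- If $i\doteq j$, it reads $j$ and replaces $i$ by $j$.
- If $i\gtrdot j$, it pops $i$ without reading $j$.

An *OP word* is a word on which the parser never meets an undefined entry of $M$. Its arcs are exactly the pairs that the parser compares.

We write $\mathsf l,\mathsf e,\mathsf g$ for the sets of arcs in relation $\lessdot,\doteq,\gtrdot$, respectively. The *down* arcs are $\mathsf d=\mathsf l\cup\mathsf e$ and the *up* arcs are $\mathsf u=\mathsf g\cup\mathsf e$. The following properties are immediate from the parser.

- **(P1)** Arcs do not cross. Each $j>0$ has exactly one incoming down arc. Each $i$ has at most one outgoing up arc, created when $i$ leaves the stack.
- **(P2)** Let $(i,j)$ be an arc. A $\mathsf d$-path that starts strictly between $i$ and $j$ lies entirely strictly between them. So does a $\mathsf u$-path that ends strictly between them.

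**Definition 2.2.** The *base* of a position is the position immediately beneath it on the stack, and $\mathsf b$ relates each position to its base. A *row* is the set of all positions with a given base. The delimiters have no base and form one more row. The relation $\mathsf r$ links each position to the next one in its row. A *block* is a maximal $\mathsf e$-path.

- **(P3)** Let $x$ have base $h$, and let $(x,y)$ be an up arc. If $x\doteq y$, or if $x\gtrdot y$ and $h\lessdot y$, then $y$ follows $x$ in its row. Otherwise $x$ is last in its row and $(h,y)$ is an up arc.

Hence the row above $h$ is a sequence of blocks joined by $\mathsf g$-arcs. The first block starts at $h+1$. The later ones start exactly at the positions $j$ with $\chi(h,j)$ and $h\lessdot j$.

**Example 2.3.** The matrix $M_{\mathbf{call}}$ of [CMP22] models calls, returns, handlers and exceptions.

| | **call** | **ret** | **han** | **exc** |
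|---|---|---|---|---|
| **call** | $\lessdot$ | $\doteq$ | $\lessdot$ | $\gtrdot$ |
| **ret** | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ |
| **han** | $\lessdot$ | $\gtrdot$ | $\lessdot$ | $\doteq$ |
| **exc** | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ | $\gtrdot$ |

In $\#\ \mathbf{call\ han\ call\ exc\ call\ ret\ ret}\ \#$, the row above position 1 has blocks $\{2,4\}$ and $\{5,6\}$. The arc $(4,5)$ stays in this row because $1\lessdot5$. The arc $(6,7)$ leaves it because $1\doteq7$.

**Definition 2.4.** We associate five parameters with an OP word, each taken as a supremum.

- The *block length* is the size of a block.
- The *fan-out* is the number of $j$ with $\chi(i,j)$ for a fixed $i$.
- The *fan-in* is the number of $i$ with $\chi(i,j)$ for a fixed $j$.
- The *nesting depth* is the length $m$ of a sequence $i_1<\dots<i_m<j_m<\dots<j_1$ with $\chi(i_s,j_s)$ for all $s$.
- The *stack height* is the size of the parser's stack.

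A parameter is *unbounded* on the finite words, or on the $\omega$-words, of $M$ if no integer bounds it on that class.

## 3. Precedence-Oriented Temporal Logic

### 3.1. Syntax and Semantics

We borrow the notation of dynamic logic [FL79]. For a relation $\rho$ on positions, $\bar\rho$ is its converse, $\langle\rho\rangle\varphi$ says that some $\rho$-successor satisfies $\varphi$, and $[\rho]\varphi$ is $\neg\langle\rho\rangle\neg\varphi$. Composition is written ";", and $\varphi?$ is the identity on the positions satisfying $\varphi$. We put
$$\rho^\varphi:=(\varphi?;\rho)^*,$$
so that $\langle\rho^\varphi\rangle\psi$ means "$\varphi$ until $\psi$ along some $\rho$-path".

POTL has atomic propositions, Boolean connectives, and the following operators for $t\in\{d,u\}$. Here $\mathsf t$ stands for $\mathsf d$ or $\mathsf u$ accordingly.

**Basic next and back.** $\bigcirc^t$ and $\ominus^t$ move forward and backward along a $\mathsf t$-arc between consecutive positions. $\chi_F^t$ and $\chi_P^t$ do so along some $\mathsf t$-arc in $\chi$.

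**Summary operators.** $\varphi\,\mathcal U^t_\chi\,\psi$ is $\langle\mathsf t^\varphi\rangle\psi$, and $\varphi\,\mathcal S^t_\chi\,\psi$ is $\langle\bar{\mathsf t}^\varphi\rangle\psi$. By (P1) and (P2), the $\mathsf t$-paths are the summary paths of [CMP22].

**Hierarchical operators.** Let $\eta_u$ hold at $j$ if $\chi(h,j)$ and $h\lessdot j$ for some $h$, and let $\mathsf h_u$ link consecutive such positions with the same $h$. Let $\eta_d$ hold at $i$ if $\chi(i,h)$ and $i\gtrdot h$ for some $h$, and define $\mathsf h_d$ likewise. Then $\bigcirc_H^t\varphi$ is $\langle\mathsf h_t\rangle\varphi$, $\ominus_H^t\varphi$ is $\langle\bar{\mathsf h}_t\rangle\varphi$, and
$$\varphi\,\mathcal U^t_H\,\psi:=\eta_t\wedge\langle\mathsf h_t^\varphi\rangle\psi,\qquad \varphi\,\mathcal S^t_H\,\psi:=\eta_t\wedge\langle\bar{\mathsf h}_t^\varphi\rangle\psi.$$

The undecorated symbols $\bigcirc,\ominus,\mathcal U,\mathcal S$ denote the LTL operators. FOL has the propositions, $<$ and $\chi$ as predicates. A logic is *FO-complete* on the finite words, or on the $\omega$-words, of $M$ if, over any finite set of ordinary propositions, each FO formula with one free variable agrees at all positions of these words with some formula of the logic.

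**Theorem 3.1** ([CMP22, Theorem 4.9, Corollary 4.10 and Section 5.5]). *For every OPM, on finite and on $\omega$-words, every POTL formula is expressible in FOL, and the Boolean connectives with $\bigcirc^d,\ominus^d,\chi_F^d,\chi_P^d,\mathcal U^d_\chi,\mathcal S^d_\chi,\bigcirc^u_H,\ominus^u_H,\mathcal U^u_H,\mathcal S^u_H$ are FO-complete.*

**Definition 3.2.** For a set $O$ of binary POTL operators, $\mathrm{POTL}[O]$ has the Boolean connectives, the eight basic next and back operators, and $O$. The logic $\mathrm{POTL}^+[O]$ also has the four hierarchical next and back operators.

The definition of chain is symmetric. Therefore, reversing a finite OP word gives an OP word with the reversed arcs, for the OPM obtained by transposing $M$ and exchanging $\lessdot$ with $\gtrdot$. This *mirror symmetry* exchanges $\mathsf d$ with $\bar{\mathsf u}$, $\mathsf e$ with $\bar{\mathsf e}$, $\mathsf h_u$ with $\bar{\mathsf h}_d$, and fan-out with fan-in. Every statement about finite words that holds for all OPMs has a mirror image.

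### 3.2. Equivalences

Fix a class of OP words, and a logic that can express the propositions, the Boolean connectives and the basic next and back operators on that class. A relation $\rho$ is *available* if $\langle\rho\rangle\varphi$ is expressible whenever $\varphi$ is. It is *iterable* if $\rho$ and all $\rho^\varphi$, for expressible $\varphi$, are available.

Available relations include the tests $\varphi?$ and are closed under union and composition. A case distinction on the labels of the two endpoints shows that $\mathsf l,\mathsf e,\mathsf g$ and their converses are available, and that $\eta_u,\eta_d$ are expressible. Note also that $\langle\mathsf h_t^\varphi\rangle\psi\equiv\psi\vee\varphi\,\mathcal U_H^t\,\psi$, and similarly for since.

**Lemma 3.3.** *Let $\rho$ be iterable (for instance, empty).*

1. *If $\alpha$ is expressible, then $\alpha?;\rho$ and $\rho;\alpha?$ are iterable.*
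2. *If $\sigma$ is available and the number of $\sigma$-steps on $(\rho\cup\sigma)$-paths is bounded, then $\rho\cup\sigma$ is iterable.*

*Proof.* We have $(\alpha?;\rho)^\varphi=\rho^{\alpha\wedge\varphi}$ and $(\rho;\alpha?)^\varphi=\top?\cup(\varphi?;\rho;\rho^{\alpha\wedge\varphi};\alpha?)$. In (2), $(\rho\cup\sigma)^\varphi$ is a finite union of relations $\rho^\varphi;(\varphi?;\sigma;\rho^\varphi)^m$. ∎

On nested words, summary paths can walk along siblings, as exploited in [AAB+08]. On OP words, the endpoints of an up arc need not reveal whether it stays in its row. By (P3), the label of the base supplies the missing information.

**Lemma 3.4.** *Suppose $\mathsf e$ and $\bar{\mathsf e}$ are iterable.*

1. *The relations $\mathsf b,\mathsf r,\bar{\mathsf r},\mathsf h_u,\bar{\mathsf h}_u$ are available.*
2. *If $\mathsf u$ is iterable, so is $\mathsf r$. If $\bar{\mathsf u}$ is iterable, so is $\bar{\mathsf r}$.*
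3. *$\mathsf r$ is iterable iff $\mathsf h_u$ is, and $\bar{\mathsf r}$ is iterable iff $\bar{\mathsf h}_u$ is.*

*Proof.* (1) We have $\mathsf b=\bar{\mathsf e}^\top;\bar{\mathsf l}$. By (P3), the steps from one block to the next in the same row form the relation
$$\mathsf s=\bigcup_{a\lessdot a'}(\langle\mathsf b\rangle a)?;\mathsf g;a'?,$$
where $a,a'$ range over $\Sigma\cup\{\#\}$. Then $\mathsf r=\mathsf e\cup\mathsf s$ and $\mathsf h_u=\eta_u?;\mathsf e^\top;\mathsf s$. Reversing these expressions gives the converses.

(2) Since $\mathsf r\subseteq\mathsf u$ and $\mathsf u$ is a partial function, $\mathsf r=(\langle\mathsf r\rangle\top)?;\mathsf u$ and $\bar{\mathsf r}=\bar{\mathsf u};(\langle\mathsf r\rangle\top)?$. Apply Lemma 3.3(1).

(3) An $\mathsf h_u$-path lists consecutive $\eta_u$-positions of one row. Hence
$$\varphi\,\mathcal U^u_H\,\psi\equiv\eta_u\wedge\langle\mathsf r^{\,\eta_u\to\varphi}\rangle(\eta_u\wedge\psi),\qquad \varphi\,\mathcal S^u_H\,\psi\equiv\eta_u\wedge\langle\bar{\mathsf r}^{\,\eta_u\to\varphi}\rangle(\eta_u\wedge\psi).$$
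Conversely, a path along a row either stays in one block, or consists of part of a block, some whole blocks, and part of a last block. With $\alpha=[\mathsf e^\top]\varphi$ and $\beta=\varphi\wedge[\bar{\mathsf s};\bar{\mathsf e}^\top]\varphi$, this gives
$$\mathsf r^\varphi=\mathsf e^\varphi\cup(\mathsf e^\varphi;\varphi?;\mathsf s;\mathsf h_u^\alpha;\mathsf e^\varphi),\qquad \bar{\mathsf r}^\varphi=\bar{\mathsf e}^\varphi\cup(\bar{\mathsf e}^\varphi;\bar{\mathsf h}_u^\beta;\varphi?;\bar{\mathsf s};\bar{\mathsf e}^\varphi).\quad∎$$

**Lemma 3.5.** *If $\mathsf e,\bar{\mathsf e},\mathsf h_u$ and $\bar{\mathsf d}$ are iterable, then so is $\mathsf u$.*

*Proof.* By Lemma 3.4, $\mathsf r$ is iterable and $\mathsf b$ is available. The iterated bases of $x$ are the targets of the $\bar{\mathsf l}$-steps on the $\bar{\mathsf d}$-path from $x$. So $\mathsf b$ is iterable:
$$\langle\mathsf b^\beta\rangle\alpha\equiv\alpha\vee\big(\beta\wedge\langle\bar{\mathsf d}^{\,[\bar{\mathsf l}]\beta}\rangle\langle\bar{\mathsf l}\rangle\alpha\big).$$

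By (P3), the $\mathsf u$-path strictly after $x$ consists of the rest of the row of $x$, followed by the $\mathsf u$-path strictly after the base of $x$, if there is a base. This also holds when the row is infinite or its last position is never removed: the base then stays on the stack, and the second part is empty.

Put $\theta=\langle\mathsf u;\mathsf u^\varphi\rangle\psi$, $\alpha=\langle\mathsf r;\mathsf r^\varphi\rangle\psi$ and $\beta=[\mathsf r;\mathsf r^\top]\varphi$. We have shown $\theta\equiv\alpha\vee(\beta\wedge\langle\mathsf b\rangle\theta)$. As $\mathsf b$-paths are finite, $\theta\equiv\langle\mathsf b^\beta\rangle\alpha$. Finally, $\langle\mathsf u^\varphi\rangle\psi\equiv\psi\vee(\varphi\wedge\theta)$. ∎

### 3.3. Comparison with the state of the art

This subsection uses only the labels **call** and **ret** of $M_{\mathbf{call}}$, so its words are also nested words. A formula *defines* the set of words in whose initial position it holds. The proofs work whether that position is taken to be $0$ or $1$. Sections 4 and 5 do not depend on this subsection.

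Both lower bounds follow one plan. For each $k$ we define finitely many strings, the *$k$-pieces*, and a family of *$k$-words* assembled from them. The *$k$-address* of a position is the name of its piece together with its offset in that piece. A formula is *$k$-uniform* if its truth value, over all positions of all $k$-words, depends only on the $k$-address.

Every $(k+1)$-piece will be a fixed concatenation of $k$-pieces, in such a way that every $(k+1)$-word is a $k$-word. Thus $k$-uniform formulas are $(k+1)$-uniform, and they are closed under Boolean connectives. We show that a temporal operator applied to $k$-uniform formulas yields a $(k+1)$-uniform one. The use of self-similar patterns with a few marked leaves is inspired by lower bounds for tree-walking automata [BC08].

Unprimed letters denote $k$-pieces and primed letters denote $(k+1)$-pieces. The last piece $Q_0$ is $\#$ for finite words and $\mathbf{call}^\omega$ for $\omega$-words. Given $\varphi$ and $\psi$, a *stop* is a position satisfying $\neg\varphi\vee\psi$. If $\rho$ is a partial function, then $\langle\rho^\varphi\rangle\psi$ holds iff the $\rho$-path contains a stop and its first stop satisfies $\psi$.

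#### 3.3.1. Linear Temporal Logic

On ordinary words, future operators suffice for all FO sentences [GPSS80]. This fails for NWTL [AAB+08], and related results for trees appear in [BL16]. The future fragment of POTL, with operators $\bigcirc^t,\chi^t_F,\mathcal U^t_\chi,\bigcirc^t_H,\mathcal U^t_H$, misses even LTL properties.

The $k$-words are the words $PFQ$, where $F$ is generated by $F::=\varepsilon\mid AF\mid BF\mid LFRF$. With subscripts on **call** denoting ordinary propositions, the pieces are
$$P_0=\#\,\mathbf{call}\,\mathbf{ret},\quad A_0=\mathbf{call}_p\,\mathbf{ret},\quad B_0=\mathbf{call}_q\,\mathbf{ret},\quad L_0=\mathbf{call}\,\mathbf{call}\,\mathbf{ret},\quad R_0=\mathbf{ret},$$
$$L'=L,\quad R'=LRABR,\quad A'=LAR',\quad B'=LBR',\quad P'=PL,\quad Q'=R'Q.$$
By induction, each of $A$, $B$ and $LFR$ runs from a call to its matching return. The piece $R$ is a sequence of such intervals followed by one return. We call the initial calls of these intervals the *top calls* of $R$.

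**Lemma 3.6.** *Every future POTL formula is $k$-uniform for some $k$.*

*Proof.* On these words $\eta_d$ is false, and so are the downward hierarchical operators. The formula $\eta_u$ holds exactly at the calls preceded by a return. It is $0$-uniform, because every piece except $Q$ ends in a return. Moreover,
$$\bigcirc^u_H\varphi\equiv\eta_u\wedge\langle\mathsf u\rangle\bigcirc(\mathbf{call}\wedge\varphi),$$
$$\varphi\,\mathcal U^u_H\,\psi\equiv\eta_u\wedge\big(((\mathbf{call}\wedge\varphi)\vee(\mathbf{ret}\wedge\bigcirc\mathbf{call}))\ \mathcal U^u_\chi\ (\mathbf{call}\wedge\psi)\big).$$
It therefore suffices to treat the non-hierarchical operators. Let $\varphi,\psi$ be $k$-uniform, and let $c$ be the $k$-address of the first position of $L$.

*Next.* Every $(k+1)$-piece other than $P'$ begins with address $c$. So the $(k+1)$-address of a position determines the $k$-address of the next one.

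*Chain next.* A *hinge* is the first position of a piece $L'$, or of the final $L$ in $P'$. Each hinge is matched with the last position of a copy of $R'$. Its $\chi$-successors are that return, the top calls of that copy, and possibly further positions of address $c$. The first top call of $R'$ already has address $c$, so the set of $k$-addresses of the successors is the same for all hinges. A $\chi$-arc from any other position leads to a fixed offset in the same $(k+1)$-piece, or from $P'$ to a fixed offset in $Q'$.

*Downward until.* Suppose a path witnesses $\varphi\,\mathcal U^d_\chi\,\psi$ at some hinge. If all its positions have address $c$, then $\psi$ holds at every hinge. Otherwise $\varphi$ holds at address $c$, and we let $z$ be the first position on the path with another address. Then $z$ is the second position of an $L$, the first position of an $A$ or $B$, a top call of an $R$, or the last position of an $R$. In each case the rest of the path stays in the $k$-piece of $z$. Since $R'=LRABR$, every hinge has a $\mathsf d$-successor with the address of $z$, so the formula holds at every hinge.

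Thus all hinges agree. A $\mathsf d$-path from any other position stays in its $(k+1)$-piece, or in $P'$ and $Q'$, until it ends or reaches a hinge. Hence the formula is $(k+1)$-uniform.

*Upward until.* Consider the $\mathsf u$-path from the first position of a $(k+1)$-piece other than $P'$. Skipping an interval $A'$, $B'$ or $L'\cdots R'$ contributes the list $\kappa$ of two $k$-addresses: $c$, then the last position of $R$. Crossing $R'$ contributes a fixed list $\lambda$, which begins with $\kappa$. So the addresses on the path form a word in $\{\kappa,\lambda\}^*\lambda$, followed by a fixed list in $Q$.

The first stop is therefore that of $\kappa$ if $\kappa$ has one, otherwise that of $\lambda$ if $\lambda$ has one, and otherwise that of the list in $Q$, if any. Hence $\varphi\,\mathcal U^u_\chi\,\psi$ has the same value at all these first positions. From any other position, the path follows a list of addresses determined by the starting $(k+1)$-address for as long as it has not reached such a first position. ∎

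**Theorem 3.7.** *No future POTL formula defines the LTL property $\neg q\,\mathcal U\,p$, on finite or on $\omega$-words.*

*Proof.* A $k$-uniform formula has the same initial value in $P_kA_kQ_k$ and $P_kB_kQ_k$. The first ordinary proposition to occur is $p$ in the former word and $q$ in the latter. ∎

The fragment POTLf$\chi$ of [PBC26] has no past operators, and the OPM used there agrees with $M_{\mathbf{call}}$ on calls and returns. So POTLf$\chi$ contains neither LTL nor CaRet.

#### 3.3.2. CaRet is not expressively complete

CaRet [AEM04, AAB+08] has the linear next and until, the step from a call to its matching return, the *abstract* until, and the *call* back and since. An abstract path moves from a call to its matching return, and from any other position to the next one unless that is a matched return. A call path moves to the innermost enclosing call. We also allow the past versions of the linear, matching and abstract operators.

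Consider terms built from constants $a,b$ and a binary symbol $f$. The $k$-words are now the words $w_k(t)=P\,g_k(t)\,Q$, where
$$g_k(a)=A,\qquad g_k(b)=B,\qquad g_k(f(s,t))=L\,g_k(s)\,C\,g_k(t)\,R.$$
The $0$-pieces are $P_0=\#$, $A_0=\mathbf{call}\,\mathbf{ret}$, $B_0=\mathbf{call}_p\,\mathbf{ret}$, $L_0=\mathbf{call}$, $C_0=\varepsilon$ and $R_0=\mathbf{ret}$.

Let $E[x]=f(f(a,a),f(x,f(a,a)))$. Then $g_k(E[x])=E^-g_k(x)E^+$, where
$$E^-=L\,(LACAR)\,CL,\qquad E^+=C\,(LACAR)\,RR.$$
Both strings contain each of $L,C,R,A$, and neither contains $B$. The $(k+1)$-pieces are
$$A'=E^-AE^+,\quad B'=E^-BE^+,\quad L'=E^-LE^-,\quad C'=E^+CE^-,\quad R'=E^+RE^+,$$
$$P'=PLBCLE^-,\qquad Q'=E^+CBRRQ.$$
Equivalently, $w_{k+1}(t)=w_k(\Phi(t))$, where $\Phi(t)=f(b,f(E[\tau t],b))$ and
$$\tau a=E[a],\qquad\tau b=E[b],\qquad\tau f(s,t)=E[f(E[\tau s],E[\tau t])].$$

Let $\mu=\mathsf e\cup\bar{\mathsf e}$ be the matching relation. Let $\mathcal K$ be the logic with Boolean connectives and the operators $\bigcirc,\ominus,\mathcal U,\mathcal S$, $\langle\mu\rangle$, $\langle\mathsf b\rangle$ and $\langle\mathsf b^\varphi\rangle\psi$.

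**Lemma 3.8.** *Every formula of $\mathcal K$ with temporal depth at most $k$ is $k$-uniform.*

*Proof.* Atomic propositions are $0$-uniform. Let $\varphi,\psi$ be $k$-uniform.

*Next and back.* There are two kinds of boundary between $(k+1)$-pieces. Either one of $P',L',C'$ is followed by one of $L',A',B'$, and there is a copy of $E^-$ on both sides. Or one of $A',B',R'$ is followed by one of $C',R',Q'$, and there is a copy of $E^+$ on both sides. So a $(k+1)$-address determines the $k$-addresses of both neighbours.

*Matching.* Each $g_{k+1}(s)$ is well matched. So a $(k+1)$-address determines whether there is a matching position, and its $(k+1)$-address.

*Linear until and since.* Let $x$ lie in a $(k+1)$-piece $X$. If $X=Q'$, or if $X$ has a stop at or after $x$, then the address of $x$ determines $\varphi\,\mathcal U\,\psi$. Otherwise there are three cases, and which one applies depends only on $\varphi$ and $\psi$.

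- One of $L,C,R,A$ contains a stop. Then the first stop after $X$ is the first stop of the copy of $E^-$ or $E^+$ that follows $X$. The name of $X$ determines which of the two follows.
- None of them contains a stop, but $B$ does. A copy of $B$ occurs in $Q'$ before $Q$, so the first stop after $X$ is the first stop of some copy of $B$.
- None of $L,C,R,A,B$ contains a stop. Then the first stop after $X$, if any, is the first stop of $Q$.

In each case the existence and the $k$-address of the first stop are determined. The argument for $\mathcal S$ is symmetric, and uses the copy of $B$ in $P'$.

*Call operators.* From a position of $P'$ or $Q'$, the $\mathsf b$-path stays in these two pieces and does not depend on $t$. Any other position $x$ belongs to a piece produced by the root symbol of a subterm $s$ of $t$. Its $\mathsf b$-path first follows a list of positions in the pieces of that symbol, determined by the address of $x$. It then visits the calls enclosing $g_{k+1}(s)=g_k(\tau s)$, and finally position $0$.

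Each ancestor of $\tau s$ in $\Phi(t)$ contributes a fixed nonempty list of $k$-addresses to this second part. The list is $\lambda_1$ if $\tau s$ lies in the first argument of the ancestor, and $\lambda_2$ otherwise. In $\Phi(t)$ the term $\tau s$ fills the hole of a copy of $E$. So the second part is a word in $\lambda_1\lambda_2\{\lambda_1,\lambda_2\}^*$, followed by a fixed list in $P$. Its first address is fixed. Its first stop is that of $\lambda_1\lambda_2$ if there is one, and otherwise that of the list in $P$, if any. Hence $\langle\mathsf b\rangle\varphi$ and $\langle\mathsf b^\varphi\rangle\psi$ are $(k+1)$-uniform. ∎

Let $\zeta$ be the FO sentence: *there are two disjoint intervals, each running from a call to its matching return, and each containing at least two positions labeled $p$.*

**Theorem 3.9.** *On finite words and on $\omega$-words, $\zeta$ is definable in neither of the following logics:*

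1. *CaRet, even with the past linear, matching and abstract operators;*
2. *POTL without $\mathcal U^d_\chi$ and $\mathcal S^u_\chi$, extended with all LTL operators.*

*In particular, CaRet is not FO-complete on nested words, and is strictly less expressive than NWTL.*

*Proof.* We have $w_k(t)=w_0(\Phi^k(t))$. We first show that $\mathcal K$ expresses both logics on the words $w_0(t)$.

A $\chi$-arc is either a matching pair of non-consecutive positions, or joins a call $j$ preceded by a return to the base $i$ of $j$. As $f$ is binary, in the latter case $j$ is reached from $i$ by a next step, a $\mu$-step and a next step. So $\mathcal K$ expresses the basic next and back operators.

Rows have at most four positions. By Lemmas 3.3 and 3.4, $\mathsf e,\mathsf r,\mathsf h_u$ and their converses are iterable. The formula $\eta_d$ is false. The relation $\bar{\mathsf d}$ equals $(\mathbf{call}?;\mathsf b)\cup\bar{\mathsf e}$, and its paths have at most one $\bar{\mathsf e}$-step, so it is iterable. Then $\mathsf u$ is iterable by Lemma 3.5. This covers (2). It also covers (1), because abstract paths are $\mathsf r$-paths and call paths are $\mathsf b$-paths. Delimiters, and pending calls where required, are excluded by tests.

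Call a term *wide* if it has two disjoint subterms, each with at least two leaves $b$. Then $w_0(t)\models\zeta$ iff $t$ is wide. Since $E$ contains no $b$, the nonempty sets of $b$-leaves found below a node are the same in $t$ and in $E[\tau t]$. The remaining nodes of $\Phi(t)$ are two leaves and two ancestors of $E[\tau t]$, and none of them can serve in a witness of wideness. So $\Phi(t)$ is wide iff $t$ is.

It follows that, for every $k$, the word $w_k(f(f(b,b),f(b,b)))$ satisfies $\zeta$ and $w_k(b)$ does not. For $k\ge1$, positions $0$ and $1$ lie in $P_k$. By Lemma 3.8, no formula of $\mathcal K$ of depth at most $k$ separates the two words there. The last claim follows from the FO-completeness of NWTL [AAB+08]. ∎

## 4. First-Order Completeness on Finite Words

Fix an OPM $M$ and a set $O$ of binary operators. We show first that the requirements of Table 1 are sufficient, and then that each is necessary.

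### 4.1. Sufficiency

**Lemma 4.1.** *If $O$ meets the requirements for finite words, then $\mathrm{POTL}[O]$ is FO-complete on the finite words of $M$.*

*Proof.* *Step 1: $\mathsf e$ and $\bar{\mathsf e}$ are iterable.* If block length is bounded, use Lemma 3.3(2). Otherwise one of $\mathsf d,\mathsf u$ and one of $\bar{\mathsf d},\bar{\mathsf u}$ is iterable. By (P1),
$$\mathsf e=(\langle\mathsf e\rangle\top)?;\mathsf u=\mathsf d;(\langle\bar{\mathsf e}\rangle\top)?.$$
Apply Lemma 3.3(1) to these identities and their converses.

*Step 2: $\mathsf h_u,\bar{\mathsf h}_u,\mathsf r,\bar{\mathsf r}$ are iterable.* They are available by Lemma 3.4(1). If fan-out is bounded, $\mathsf h_u$ and $\bar{\mathsf h}_u$ are iterable by Lemma 3.3(2). Otherwise $O$ contains $\mathcal U^u_H$ or $\mathcal U^u_\chi$, so $\mathsf h_u$ is iterable, directly or by Lemma 3.4(2,3). The same holds for $\bar{\mathsf h}_u$, using the since operators. Lemma 3.4(3) gives $\mathsf r$ and $\bar{\mathsf r}$.

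*Step 3: $\mathsf h_d$ and $\bar{\mathsf h}_d$ are iterable.* This is the mirror image of Step 2, using the requirement on fan-in.

By Theorem 3.1 and its mirror image, it remains to show that both $\mathsf d,\bar{\mathsf d}$ or both $\mathsf u,\bar{\mathsf u}$ are iterable.

*Step 4: unbounded nesting depth.* One of $\bar{\mathsf d},\mathsf u$ is iterable by assumption. By Lemma 3.5 or its mirror image, both are. One of $\mathsf d,\bar{\mathsf u}$ is also iterable by assumption, and we are done.

*Step 5: bounded nesting depth.* The relation $\sigma=\mathsf u\setminus\mathsf r=(\neg\langle\mathsf r\rangle\top)?;\mathsf u$ and its converse are available. Let $(x,y)$ be a $\sigma$-step, and let $h$ be the base of $x$. By (P3), $\chi(h,y)$ holds and $h$ leaves the stack at $y$. If $(x',y')$ is the next $\sigma$-step on the same $\mathsf u$-path, then $x'$ is in the row of $y$. So its base $h'$ satisfies $h'<h<y<y'$ and $\chi(h',y')$. The number of $\sigma$-steps on a $\mathsf u$-path is therefore at most the nesting depth. By Lemma 3.3(2), $\mathsf u$ and $\bar{\mathsf u}$ are iterable. ∎

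### 4.2. Necessity

When a requirement fails, we pump a word into a long sequence of layers that no operator of $O$ can traverse in one of the two directions.

**Definition 4.2.** A *layered family* consists of a finite set $V$, a constant $c\ge1$, and OP words $w_m$, $m\ge1$, without ordinary propositions. Some positions of $w_m$ are identified with the pairs $(x,\ell)\in V\times\{1,\dots,m\}$. We call $\ell$ the *layer*, and call the other positions *outer*. We require the following.

- **(L1)** The label of $(x,\ell)$ depends only on $x$. For some $x_0\in V$, the position $(x_0,\ell)$ is a monotone function of $\ell$.
- **(L2)** Let $\rho$ be the successor relation, $\chi$, $\mathsf h_u$, $\mathsf h_d$, or a converse of these. For $c<\ell\le m-c$, the $\rho$-successors of $(x,\ell)$ are some outer positions and some positions $(x',\ell+\delta)$ with $|\delta|\le c$. Neither the set of these outer positions nor the set of pairs $(x',\delta)$ depends on $\ell$.

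Each binary operator iterates one relation $\rho$ among $\mathsf d,\mathsf u,\mathsf h_d,\mathsf h_u$ and their converses. The operator is *slow* if every $\rho$-path that starts in a layer $\ell$ and avoids outer positions stays in layers at most $\ell+c$.

Numbering the layers in reverse order gives another layered family.

**Lemma 4.3.** *If all operators of $O$ are slow in some layered family, then $\mathrm{POTL}^+[O]$ cannot express both "$p$ holds at a later position" and "$p$ holds at an earlier position".*

*Proof.* For $N\ge2$, take $m=N^2+N-1$ and put $p$ at exactly the positions $(x_0,\ell)$ of $w_m$ with $N\mid\ell$. For a formula $\theta$, let $\theta[\ell]\in\{0,1\}^V$ list its truth values in layer $\ell$. We claim:

> There are $k,\pi\ge1$, independent of $N$, such that $\ell\mapsto\theta[\ell]$ has period $\pi N$ on the interval $[kN,\,m-k]$.

This property is preserved when $k$ is increased or $\pi$ is replaced by a multiple. It holds for atomic propositions and is preserved by Boolean connectives.

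If $\theta$ is a next or back operator applied to $\varphi$, then by (L1) and (L2), $\theta[\ell]$ is a function of $\varphi[\ell-c],\dots,\varphi[\ell+c]$. The function may depend on the values of $\varphi$ at outer positions, but not on $\ell$. So the claim holds for $\theta$ with a larger $k$. In particular it holds for $\eta_u$ and $\eta_d$.

It remains to treat $\theta=\langle\rho^\varphi\rangle\psi$ for a slow operator. A $\rho$-path from layer $\ell$ stays in layers $\ell,\dots,\ell+c$ until it ends, moves to an outer position, or moves to one of the layers $\ell-c,\dots,\ell-1$. Let $y_\ell=(\theta[\ell-c+1],\dots,\theta[\ell])$, and let $z_\ell$ list the values of $\varphi,\psi$ in layers $\ell,\dots,\ell+c$. By (L2) and the induction hypothesis, there are $k,\pi$ independent of $N$ such that, on $[kN,m-k]$, the sequence $z$ has period $\pi N$ and
$$y_\ell=G(z_\ell,y_{\ell-1})$$
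for a function $G$ that does not depend on $\ell$.

The sequence $y$ takes at most $K=2^{c|V|}$ values. If the interval contains $kN+K\pi N$, then two of the values $y_{kN+i\pi N}$, $0\le i\le K$, coincide. So $y$ has period $K!\,\pi N$ on $[(k+K\pi)N,\,m-k]$. Otherwise this last interval is empty. The claim follows.

Given $\theta$, choose $N\ge k+\pi$. Then $\theta$ has the same value at $(x_0,N^2-\pi N)$ and at $(x_0,N^2)$. The former position has a $p$ in a higher layer and the latter does not. By (L1), one of the two properties in the statement separates them, and which one does so depends only on the family. ∎

**Lemma 4.4.** *Suppose block length, fan-out, fan-in or nesting depth is unbounded on the finite words of $M$, and let $Z$ be one of the two corresponding sets in Table 1. Then there is a layered family of finite words in which all binary operators outside $Z$ are slow. For block length and fan-out, the same holds on $\omega$-words.*

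*Proof.* *Nesting depth and fan-out.* By the pigeonhole principle, some word $w$ has distinct $\chi$-pairs $(i,j)$ and $(i',j')$ with $i\le i'<j'\le j$, equal labels at $i,i'$, and equal labels at $j,j'$. For nesting depth we take $i<i'$ and $j'<j$. For fan-out we take $i=i'$, and call this position the *hub*. Put $v=w[i,i')$, $y=w(j',j]$ and
$$w_m=w[0,i)\;v^m\;w[i',j']\;y^m\;w(j,\infty).$$
Layer $\ell$ consists of the $\ell$-th copy of $v$ from the left and the $\ell$-th copy of $y$ from the right. Let $i_\ell$ be the first position of this copy of $v$, or the hub if $v$ is empty. Let $j_\ell$ be the last position of this copy of $y$. Let $i_{m+1},j_{m+1}$ be the ends of the central factor.

Each $w_{m+1}$ arises from $w_m$ by replacing a chain by another chain with the same contexts. So $w_m$ is an OP word, and $\chi(i_\ell,j_\ell)$ holds for all $\ell$. The arcs inside each set $[i_\ell,i_{\ell+1}]\cup[j_{\ell+1},j_\ell]$ are copies of the arcs of $w$ inside $[i,i']\cup[j',j]$. By (P1), any other arc lies in the central factor or has no endpoint strictly between $i_1$ and $j_1$. This gives (L2) for arcs, and (L1) is clear.

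All positions of a hierarchical path are joined by arcs to one common position. If this position is not the hub, the path lies within three consecutive layers. If it is the hub, its arcs repeat in every layer, so each step moves by at most one layer. Thus (L2) holds for $\mathsf h_u$, $\mathsf h_d$ and their converses, for a suitable $c$.

For nesting depth there is no hub, so the hierarchical operators are slow in both numberings. A position of layer $\ell>1$ lies strictly between $i_{\ell-1}$ and $j_{\ell-1}$. By (P2), a $\mathsf d$-path starting there, or a $\mathsf u$-path ending there, meets no layer below $\ell-1$. So $\mathcal S^d_\chi$ and $\mathcal U^u_\chi$ are slow. In the reverse numbering, $\mathcal U^d_\chi$ and $\mathcal S^u_\chi$ are slow.

For fan-out, the layers are consecutive intervals numbered from right to left. The hub precedes them, so it is not the common position of an $\mathsf h_d$-path through them. By (P2), a $\mathsf d$-path avoiding outer positions meets at most two consecutive layers. So the four operators with superscript $d$ are slow in both numberings. Of the other four, the untils move right and are slow. The sinces move left and are slow in the reverse numbering.

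*Fan-in.* This is the mirror image of fan-out.

*Block length.* Take positions $0<i<i'$ with equal labels in one block of a word $w$. Put $v=w[i,i')$ and $w_m=w[0,i)\,v^m\,w[i',\infty)$, with the copies of $v$ as layers. While reading $w(i,i']$, the parser never inspects the stack beneath $i$, and its net effect is to replace $i$ by a position with the same label. So $w_m$ is an OP word whose arcs repeat from each layer to the next, and only the first and last layers have arcs to outer positions. As above, we obtain a layered family in which the hierarchical operators are slow in both numberings. The summary sinces are slow in one numbering and the summary untils in the other. ∎

### 4.3. Synthesis

Lemmas 4.1, 4.3 and 4.4 give the main result on finite words.

**Theorem 4.5.** *For every OPM $M$ and every set $O$ of binary POTL operators, the following are equivalent on the finite words of $M$:*

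1. *$\mathrm{POTL}[O]$ = FOL with one free variable;*
2. *$\mathrm{POTL}^+[O]$ expresses both "$p$ holds at a later position" and "$p$ holds at an earlier position";*
3. *$O$ meets the requirements of Table 1 for finite words.*

*Proof.* Clearly (1) implies (2). If (3) fails, then $O$ is disjoint from a set $Z$ as in Lemma 4.4, and (2) fails by Lemma 4.3. Lemma 4.1 and Theorem 3.1 show that (3) implies (1). ∎

**Corollary 4.6.** *POTL without its eight hierarchical operators is FO-complete on finite words, for every OPM.*

**Corollary 4.7.** *On the finite words of $M_{\mathbf{call}}$ there are exactly nine minimal complete sets of binary operators. Each is the union of one pair from each of the lists*
$$\{\mathcal U^d_\chi,\mathcal S^u_\chi\},\ \{\mathcal U^d_\chi,\mathcal S^u_H\},\ \{\mathcal U^d_H,\mathcal S^u_\chi\}\qquad\text{and}\qquad\{\mathcal S^d_\chi,\mathcal U^u_\chi\},\ \{\mathcal S^d_\chi,\mathcal U^u_H\},\ \{\mathcal S^d_H,\mathcal U^u_\chi\}.$$
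*The minimal sets that are complete for all OPMs are the seven of these that contain both a summary until and a summary since.*

Corollary 4.6 holds because every set in Table 1 contains a summary operator. For Corollary 4.7, blocks of $M_{\mathbf{call}}$ have at most two positions, while $(\mathbf{call}\,\mathbf{ret})^n$, $\mathbf{call}^n$ and $\mathbf{call}^n\mathbf{ret}^n$ show that fan-out, fan-in and nesting depth are unbounded. An OPM with $a\doteq a$ for some $a\in\Sigma$ imposes the first line of the table as well.

## 5. First-Order Completeness on $\omega$-Words

In an $\omega$-word a position may stay on the stack forever. No up arc leaves such a position, so the mirror symmetry is lost and the downward summary operators can become indispensable.

**Theorem 5.1.** *For every OPM $M$ and every set $O$ of binary POTL operators, the following are equivalent on the $\omega$-words of $M$:*

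1. *$\mathrm{POTL}[O]$ = FOL with one free variable;*
2. *$\mathrm{POTL}^+[O]$ expresses both "$p$ holds at a later position" and "$p$ holds at an earlier position";*
3. *$O$ meets the requirements of Table 1 for $\omega$-words.*

*Proof.* Again (1) implies (2).

Assume (3). Steps 1 and 2 of Lemma 4.1 do not use finiteness, so $\mathsf e,\bar{\mathsf e},\mathsf h_u,\bar{\mathsf h}_u$ are iterable. If stack height is unbounded, then $\mathsf d$ and $\bar{\mathsf d}$ are iterable by assumption. Otherwise, note that an $\mathsf l$-arc leads one stack cell higher, while an $\mathsf e$-arc stays in the same cell. So $\mathsf d$-paths have boundedly many $\mathsf l$-steps, and $\mathsf d,\bar{\mathsf d}$ are iterable by Lemma 3.3(2). Theorem 3.1 gives (1).

Now assume (3) fails. For block length and fan-out, Lemmas 4.3 and 4.4 refute (2). Suppose instead that stack height is unbounded and $O$ lacks $\mathcal U^d_\chi$ or $\mathcal S^d_\chi$. Some word $w$ has positions $0<i<i'$ with equal labels that are on the stack at the same time. Put $v=w[i,i')$. For each $m$, let $w_m=w[0,i)\,v^\omega$, with the first $m$ copies of $v$ as layers.

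The parser reads $w(i,i']$ without removing $i$, and ends with the same label on top. So $w_m$ is an OP word, its arcs repeat from copy to copy, and the first position of each copy stays on the stack forever. No arc passes over such a position, and no up arc leaves it. Hence this is a layered family in which $\mathsf u$-paths and hierarchical paths meet at most two consecutive layers. All binary operators except $\mathcal U^d_\chi$ are slow. In the reverse numbering, all except $\mathcal S^d_\chi$ are slow. Lemma 4.3 refutes (2). ∎

**Corollary 5.2.** *POTL without its hierarchical operators is FO-complete on $\omega$-words, for every OPM.*

**Corollary 5.3.** *On the $\omega$-words of $M_{\mathbf{call}}$ there are exactly four minimal complete sets of binary operators. Each consists of $\mathcal U^d_\chi$, $\mathcal S^d_\chi$, one of $\mathcal U^u_\chi,\mathcal U^u_H$, and one of $\mathcal S^u_\chi,\mathcal S^u_H$. All four are complete for every OPM.*

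## 6. Decidability and Model Checking

**Corollary 6.1.** *Given $M$ and $O$, it is decidable whether $\mathrm{POTL}[O]$ is FO-complete, on finite and on $\omega$-words.*

*Proof.* For each parameter, the proof of Lemma 4.4 or Theorem 5.1 starts from a configuration of positions with repeated labels. If the parameter is unbounded, the configuration occurs in some word. Conversely, if it occurs, the words $w_m$ show that the parameter is unbounded. Its occurrence is expressible in monadic second-order logic, whose satisfiability on finite and infinite OP words is decidable [LMPP15]. ∎

Removing the hierarchical operators on finite words does not require a detour through FOL. For a fixed $M$, Steps 1–3 of Lemma 4.1 replace each of them by a fixed formula scheme over the remaining operators. The number of distinct subformulas therefore grows only by a constant factor. A finite-word model checker that supports the basic and summary operators, and shares equal subformulas, can handle all of POTL after this linear preprocessing.

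## 7. Conclusions

We determined, for each OPM, exactly which sets of until and since operators make POTL equivalent to FOL on finite and on infinite words. The summary operators always suffice, and completeness can be tested on just two properties: that $p$ holds later, and that $p$ holds earlier. We also showed that CaRet is not FO-complete, and that future POTL does not contain LTL.

The characterization concerns formulas with one free variable, as does the theorem of [CMP22], and it keeps the basic next and back operators fixed. We leave open the corresponding classification for sentences, and for fragments extended with the LTL operators. Theorems 3.7 and 3.9 give necessary conditions in those settings.
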